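\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Pseudo-effective classes]{On the Iitaka fibration of a pseudo-effective class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
\newtheorem{property}{Property}
\renewcommand{\theproperty}{\Alph{property}}

\begin{document}

\maketitle

\begin{abstract}
We attach a canonical fibration to every pseudo-effective $\mathbb R$-divisor on a smooth projective variety. The divisor dominates an ample divisor of the base, and its horizontal singularities are rigid up to a factor equal to the relative dimension. This factor is optimal. For a log canonical divisor with a good minimal model, the fibration is the one defined by the log canonical ring. In particular, either a pseudo-effective class dominates a pencil, or a single current controls the Lelong numbers of all positive currents in the class. The proof also gives a lower bound for log canonical divisors, which shows that the condition of Ru and Vojta forces log general type.
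\end{abstract}

\tableofcontents

\section{Introduction}

This article asks how much of the abundance theorem is true for an arbitrary divisor. Let $X$ be a smooth projective variety of dimension $n$ and $D$ a pseudo-effective $\mathbb R$-divisor on $X$. A \emph{current in $D$} is a closed positive $(1,1)$-current in the cohomology class of $D$. Let $f\colon X\dashrightarrow Z$ be a dominant rational map to a projective variety, whose general fibers are irreducible of dimension $d$. We consider three properties of $f$.

\begin{property}[Positivity on the base]\label{A}
If $\pi\colon X'\to X$ resolves $f$, then $\pi^*D-(f\circ\pi)^*H$ is pseudo-effective for some ample $\mathbb Q$-divisor $H$ on $Z$.
\end{property}

\begin{property}[Triviality along the fibers]\label{B}
There is a countable union of proper subvarieties of $X$ with the following property. If $x$ lies outside it, then the Lelong number at $x$ of every current in $D$ equals its generic Lelong number along the fiber through $x$.
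\end{property}

\begin{property}[Rigidity over the base]\label{C}
Let $\pi\colon X'\to X$ be a birational morphism from a smooth projective variety, and let $E_1,\dots,E_r$ be distinct prime divisors on $X'$ which dominate $Z$. If $t_j\geq 0$ and $\pi^*D-t_jE_j$ is pseudo-effective for each $j$, then
$$\pi^*D-\frac1d\sum_{j=1}^r t_jE_j$$
is pseudo-effective.
\end{property}

The point of Property \ref{C} is that the constant depends neither on $r$ nor on the model $X'$. It is vacuous when $d=0$. Our main result is that such a fibration always exists.

\begin{thm}[Main Theorem]\label{main}
For every pseudo-effective $\mathbb R$-divisor $D$ on $X$, there is a map $f\colon X\dashrightarrow Z$ with Properties \ref{A}, \ref{B}, and \ref{C}. It is determined birationally by Properties \ref{A} and \ref{B}, and
$$\dim Z=\max\{\kappa(X,M)\},$$
where $M$ runs over the effective $\mathbb Q$-divisors such that $D-M$ is pseudo-effective.
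\end{thm}

The constant $1/d$ cannot be improved (see Example \ref{sharp}). Nothing is assumed about $K_X$, and $D$ need not be nef, rational, or numerically equivalent to an effective divisor.

In \cite{fg}, Fujino and Gongyo proved that the finite generation of log canonical rings in dimension $n$ is equivalent to the existence of good minimal models in dimension at most $n-1$. Proofs of abundance and of the existence of good minimal models in all dimensions have now appeared (see \cite{oai} and \cite{lapn}). For a log canonical divisor with a good minimal model, the variety $Z$ of Theorem \ref{main} is birational to $\Proj$ of the log canonical ring (see Remark \ref{adjoint}). For arbitrary divisors, finite generation, non-vanishing, and abundance all fail, by classical examples of Zariski and Mumford. Theorem \ref{main} shows that the fibration survives nevertheless, together with an optimal form of the rigidity of its fibers. Its proof does not use the minimal model program.

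Several numerical substitutes for the Iitaka fibration are known, for example the nef reduction \cite{nef} and the constructions of Eckl \cite{eckl} and Lehmann \cite{lehmann}. They are built from subvarieties or leaves on which $D$ is numerically trivial in a suitable sense, and their bases need not satisfy Property \ref{A}. The theory of Nakayama \cite{nakayama} and Boucksom \cite{boucksom} describes the smallest Lelong numbers of currents in $D$. The following consequence of Theorem \ref{main} concerns the largest ones.

\begin{cor}\label{cor1}
There is a current $\Theta$ in $D$ such that
$$v(\Theta')\leq d\cdot v(\Theta)$$
for every current $\Theta'$ in $D$ and every divisorial valuation $v$ of $\mathbb C(X)$ which is trivial on $\mathbb C(Z)$.
\end{cor}

We say that $D$ \emph{dominates a pencil} if $D-\varepsilon M$ is pseudo-effective for some $\varepsilon>0$ and some divisor $M$ with $h^0(X,\mathcal O_X(M))\geq 2$.

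\begin{cor}\label{cor2}
Exactly one of the following holds.
\begin{itemize}
\item[(1)] $D$ dominates a pencil.
\item[(2)] There is a current $\Theta$ in $D$ such that $\nu(\Theta',y)\leq n\cdot\nu(\Theta,y)$ for every current $\Theta'$ in $D$ and every $y\in X$.
\end{itemize}
In particular, if some current in $D$ has a positive Lelong number at a very general point, then $D$ dominates a pencil.
\end{cor}

\begin{cor}\label{cor3}
Assume that $D$ is numerically equivalent to $n+1$ non-zero effective $\mathbb R$-divisors, no two of which have a common component. Then $D$ dominates a pencil.
\end{cor}

Corollary \ref{cor3} should be compared with the theorem of Totaro \cite{totaro} on three pairwise disjoint divisors. Here the divisors may meet, and $n$ of them do not suffice.

Property \ref{C} comes from a Wronskian. The error term of this Wronskian can be bounded by a log canonical divisor, and this gives a second theorem. For a big $\mathbb Q$-divisor $L$ and a divisorial valuation $v$, put
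$$S_L(v)=\lim_{q\to\infty}\frac{\sum_{a\geq 1}\dim\{s\in H^0(X,qL)\,|\,v(s)\geq a\}}{q\cdot h^0(X,qL)},$$
where $q$ is sufficiently divisible (see \cite{bj}). We write $s(L)=S_L(\ord_x)$ for a very general point $x\in X$.

\begin{thm}\label{lc}
Let $(X,\Delta)$ be a projective log smooth pair, with $\Delta$ a boundary $\mathbb R$-divisor, such that $K_X+\Delta$ is pseudo-effective. Let $E_1,\dots,E_r$ be distinct components of $\lfloor\Delta\rfloor$. Then, for every big $\mathbb Q$-divisor $L$,
$$L+s(L)(K_X+\Delta)-\sum_{j=1}^r S_L(E_j)E_j$$
is pseudo-effective.
\end{thm}

\begin{cor}\label{cor4}
Let $E=\sum E_j$ be a simple normal crossing divisor on $X$. If $\sum S_L(E_j)E_j-L$ is big for some big $\mathbb Q$-divisor $L$, then $K_X+E$ is big.
\end{cor}

Under the hypothesis of Corollary \ref{cor4}, the results of Ru and Vojta \cite{rv} show that integral points and entire curves in $X\setminus E$ are degenerate. The corollary gives the geometric conclusion suggested by the conjectures of Lang and Vojta.

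We indicate the sources of the method. Estimating a Wronskian by filtrations of a linear system goes back to Cartan, and its form with the numbers $S_L$ is familiar from \cite{rv}. For Calabi--Yau pairs, the valuative independence of Blum and Liu \cite{bl} is close in spirit. The use of a component of a base locus through a general point, together with B\'ezout's inequality, comes from Ein--K\"uchle--Lazarsfeld \cite{ekl}. For one fixed divisor, multiplicities at a general point are related to fibrations and to the Iitaka dimension in \cite{hk} and \cite{ai}. Estimates for jets also appear in \cite{xu} and, to our knowledge, in \cite{oai}.

We should also say what is not done here. For log canonical divisors, Theorem \ref{main} is weaker than abundance. The termination of arbitrary sequences of flips, which is known for klt pairs with big boundary by \cite{hashizume}, remains open in general, and we do not settle it.

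All varieties are defined over $\mathbb C$. Our notation for positivity and multiplier ideals is that of \cite{laz}.

\section{Preliminaries}

We fix notation and state the known results that we use.

\begin{say}[Currents]\label{currents}
We refer to \cite{demailly}. The currents in a pseudo-effective class form a non-empty weakly compact set. If $\pi\colon X'\to X$ is a birational morphism of smooth projective varieties, then $\pi^*$ identifies the currents in $D$ with those in $\pi^*D$. We write $\nu(\Theta,V)$ for the generic Lelong number along a subvariety $V$. If $v=\ord_E$ for a prime divisor $E$ on $X'$, then $v(\Theta):=\nu(\pi^*\Theta,E)$. By Siu's decomposition, $v(\Theta)\geq t$ if and only if $\pi^*\Theta-t[E]$ is positive. This is a closed condition on $\Theta$.

The multiplier ideal of a current satisfies
$$\nu(\Theta,y)-n\leq\ord_y\mathcal J(\Theta)\leq\nu(\Theta,y)$$
for every $y\in X$, by the theorems of Skoda and Ohsawa--Takegoshi. If $A$ is very ample and $N$ is a divisor such that $N-\{\Theta\}$ is ample, then $\mathcal O_X(K_X+N+(n+1)A)\otimes\mathcal J(\Theta)$ is globally generated.
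\end{say}

\begin{say}[Multiplier ideals]\label{multiplier}
Let $Y$ be a smooth projective variety of dimension at most $n$ and $\Delta$ an effective $\mathbb Q$-divisor on $Y$. We use the following facts from \cite[Chapter 9]{laz}.
\begin{itemize}
\item[(1)] The sections of $\mathcal J(\Delta)$ vanish to order at least $\mult_V\Delta-n$ along any subvariety $V$. If $V$ lies in the zero set of $\mathcal J(\Delta)$, then $\mult_V\Delta\geq 1$.
\item[(2)] Let $N$ be a divisor such that $N-\Delta$ is ample. Then $H^1(Y,\mathcal O_Y(K_Y+N)\otimes\mathcal J(\Delta))=0$, and $\mathcal O_Y(K_Y+N+nA)\otimes\mathcal J(\Delta)$ is globally generated for every very ample $A$.
\item[(3)] Let $S$ be a smooth divisor with no component in $\Supp\Delta$. Then there are an ideal $\mathcal I\subset\mathcal J(\Delta)$ and an exact sequence
$$0\to\mathcal J(\Delta)(-S)\to\mathcal I\to\mathcal J(S,\Delta|_S)\to 0$$
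(see the proof of \cite[Theorem 9.5.1]{laz}).
\end{itemize}
\end{say}

\begin{say}[Siu's inequality]\label{siu}
If $P$ and $G$ are nef $\mathbb R$-divisors on a projective variety of dimension $e$ and $P^e>eP^{e-1}\cdot G$, then $P-G$ is big (see \cite[Theorem 2.2.15]{laz}).
\end{say}

\begin{say}[Generic points]\label{generic}
Let $\Bbbk\subset\mathbb C$ be a countable algebraically closed field and $T$ a variety defined over $\Bbbk$. A point of $T(\mathbb C)$ is \emph{$\Bbbk$-generic} if it lies on no proper subvariety defined over $\Bbbk$. A very general point is $\Bbbk$-generic, and any two $\Bbbk$-generic points are conjugate under $\operatorname{Aut}(\mathbb C/\Bbbk)$.
\end{say}

The base of our fibration is defined by the following field.

\begin{defn}\label{field}
Let $K(D)\subset\mathbb C(X)$ consist of $0$ and the non-zero rational functions $\phi$ such that $cD-(\phi)_\infty$ is pseudo-effective for some $c>0$. Here $(\phi)_\infty$ is the polar divisor.
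\end{defn}

The polar divisors of $\phi+\psi$ and $\phi\psi$ are at most $(\phi)_\infty+(\psi)_\infty$, and $(1/\phi)_\infty\sim(\phi)_\infty$. Hence $K(D)$ is a field containing $\mathbb C$.

\begin{lem}\label{cover}
Let $p\colon X'\to X$ be a generically finite surjective morphism of smooth projective varieties. Then $K(p^*D)$ is the algebraic closure of $K(D)$ in $\mathbb C(X')$. In particular, $K(D)$ is algebraically closed in $\mathbb C(X)$ and does not change under birational pull-back.
\end{lem}

\begin{proof}
We have $K(D)\subset K(p^*D)$ because $(p^*\phi)_\infty\leq p^*(\phi)_\infty$. If $\psi$ satisfies a monic equation with coefficients $a_j$, then $(\psi)_\infty\leq\sum(a_j)_\infty$. So $K(p^*D)$ is algebraically closed in $\mathbb C(X')$.

Conversely, let $\psi\in K(p^*D)$. The poles of each coefficient of its characteristic polynomial over $\mathbb C(X)$ are bounded by $p_*(\psi)_\infty$. Since $p_*$ preserves pseudo-effectivity and $p_*p^*D=(\deg p)D$, these coefficients lie in $K(D)$.
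\end{proof}

\section{Proof of Main Theorem}

We work in the following setting.

\begin{say}[Setting]\label{setting}
Choose generators $\phi_1,\dots,\phi_N$ of $K(D)$ over $\mathbb C$. Let $Z\subset\mathbb P^N$ be the closure of the image of $f=(1:\phi_1:\dots:\phi_N)$, and let $H$ be the hyperplane class. By Lemma \ref{cover}, we may replace $X$ by any higher smooth model. So we assume that $f$ is a morphism. Its general fibers are smooth and irreducible. Since $f^*H$ is linearly equivalent to a divisor bounded by $\sum(\phi_j)_\infty$,
\begin{equation}\label{base}
c_0D-f^*H\ \text{ is pseudo-effective for some } c_0>0.
\end{equation}
Put $k=\dim Z$ and $d=n-k$. We assume $d\geq 1$.

Let $E_1,\dots,E_r$ be distinct prime divisors on $X$ which dominate $Z$, where $r=0$ is allowed. Let $\mathcal T\subset T_X$ be the coherent sheaf of vector fields which annihilate $\mathbb C(Z)$ and preserve the ideal of each $E_j$. We fix a very ample divisor $B$ such that $\mathcal T(B)$ is globally generated.

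We also fix a very ample divisor $A$ such that $K_X+A$ is ample, and integral divisors $D_m$ for $m\geq 1$ such that the classes $D_m-mD$ are ample and bounded. We put
$$L_m=D_m+K_X+kf^*H+(n+1)A.$$
Then $\frac1mL_m-D$ is ample and tends to zero. Since $D_m$ is big, \ref{multiplier}~(2) gives $|L_m-A|\neq\emptyset$. Hence the mobile part of $|L_m|$ is big.

Let $\Bbbk\subset\mathbb C$ be a countable algebraically closed field over which all these varieties, morphisms, and integral divisors are defined. We fix a $\Bbbk$-generic point $x\in X$, and put $z=f(x)$ and $F=f^{-1}(z)$. Let $W_m$ be the image of
$$H^0(X,L_m)\to H^0(F,L_m|_F).$$
For a $\mathbb Q$-divisor $L$, we define
$$\rho(L)=\sup\{\mult_x(\Delta|_F)\,|\,0\leq\Delta\sim_{\mathbb Q}L,\ F\not\subset\Supp\Delta\},$$
with $\rho(L)=0$ if there is no such $\Delta$.
\end{say}

Theorem \ref{main} will follow from five lemmas.

\begin{lem}\label{lem1}
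Let $\Delta$ be an effective $\mathbb Q$-divisor on $X$ such that $F\not\subset\Supp\Delta$ and $D_m-\Delta$ is ample. Then $\mathcal O_F(L_m)\otimes\mathcal J(F,\Delta|_F)$ is globally generated, and all its sections belong to $W_m$.
\end{lem}

\begin{lem}\label{lem2}
We have $\rho(L)\to 0$ as the numerical class of $L$ tends to that of $D$.
\end{lem}

\begin{lem}\label{lem3}
Let $L$ be a divisor and $s_1,\dots,s_N\in H^0(X,L)$, all defined over $\Bbbk$. Assume that the $s_i$ are linearly independent over $\mathbb C(Z)$. Let $W$ be their span over $\mathbb C(Z)$, and let $W_F$ be the span of the $s_i|_F$ over $\mathbb C$. Put
\begin{align*}
w(E_j)&=\sum_{a\geq 1}\dim_{\mathbb C(Z)}\{s\in W\,|\,\ord_{E_j}s\geq a\},\\
w(x)&=\sum_{a\geq 1}\dim_{\mathbb C}\{s\in W_F\,|\,\mult_xs\geq a\}.
\end{align*}
Let $\Gamma$ be an $\mathbb R$-divisor such that $l\rank(\mathcal G)\,\Gamma-c_1(\mathcal G)$ is pseudo-effective for every $l\geq 0$ and every coherent subsheaf $\mathcal G\subset(\mathcal T^{\otimes l})^\vee$. Then
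$$NL+w(x)\Gamma-\sum_jw(E_j)E_j$$
is pseudo-effective. One may take $\Gamma=B$.
\end{lem}

\begin{lem}\label{lem4}
Every current $\Theta$ in $D$ satisfies $\nu(\Theta,x)=\nu(\Theta,F)$.
\end{lem}

\begin{lem}\label{lem5}
If $t_j\geq 0$ and $D-t_jE_j$ is pseudo-effective for each $j$, then $D-\frac1d\sum t_jE_j$ is pseudo-effective.
\end{lem}

Lemma \ref{lem3} does not involve $D$, and its proof works for any surjective morphism $f$ with irreducible general fibers. We now prove the lemmas in order.

\begin{proof}[Proof of Lemma \ref{lem1}]
Global generation follows from \ref{multiplier}~(2), since $K_X|_F=K_F$.

Choose general hyperplanes $H_1,\dots,H_k$ through $z$ and put $X_j=f^{-1}(H_1\cap\dots\cap H_j)$, with $X_0=X$. The pull-backs of the hyperplanes through $z$ have no base point outside $F$, and $f$ is smooth along $F$. By Bertini's theorem, each $X_j$ is smooth of pure codimension $j$ and has no component in $\Supp\Delta$. Moreover $F$ is a connected component of $X_k$. For $j<k$, adjunction gives
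$$L_m|_{X_j}\sim K_{X_j}+X_{j+1}+\big(D_m+(k-j-1)f^*H+(n+1)A\big)|_{X_j}.$$
By \ref{multiplier}~(2) and (3), every section of $L_m\otimes\mathcal J(\Delta|_{X_{j+1}})$ on $X_{j+1}$ lifts to a section of $L_m\otimes\mathcal J(\Delta|_{X_j})$ on $X_j$. We extend a given section on $F$ by zero to $X_k$, and then lift it step by step to $X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
Call a subvariety $V\subsetneq F$ \emph{heavy} if there are $\delta>0$ and effective $\mathbb Q$-divisors $\Delta_i$ on $X$, not containing $F$, whose classes tend to $D$ and which satisfy $\mult_V(\Delta_i|_F)\geq\delta$.

Suppose that the lemma is false. Then the point $x$ is heavy. We choose a heavy subvariety $V\ni x$ of maximal dimension $e<d$, together with $\delta$ and $\Delta_i$. We will show that the deformations of $V$ produce functions that force $K(D)$ to have transcendence degree greater than $k$.

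\smallskip
\noindent\textbf{Step 1.} \emph{For every $m\geq 2n/\delta$, there is a subspace $U\subset W_m$ whose members vanish to order at least $m\delta/2$ along $V$ and whose base locus has $V$ as an irreducible component.}

Fix $m$. For $i\gg 0$ the divisor $D_m-m\Delta_i$ is ample. By Lemma \ref{lem1}, the sheaf $\mathcal O_F(L_m)\otimes\mathcal J(m\Delta_i|_F)$ is generated by a subspace $U_i\subset W_m$. Its members vanish to order at least $m\delta-n\geq m\delta/2$ along $V$.

Suppose that no $U_i$ has the required property. Then the base locus of $U_i$ has a component $V_i$ with $V\subsetneq V_i\subsetneq F$, and $\mult_{V_i}(\Delta_i|_F)\geq 1/m$ by \ref{multiplier}~(1). The $V_i$ are components of base loci of subsystems of one fixed linear system, so their degrees are bounded. After passing to a subsequence, they have the same dimension and converge in the Chow variety of $F$. The limit cycle has a component $V'$ containing $V$, and $e<\dim V'<d$.

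Now fix $l\geq 1$. For $i\gg 0$, Lemma \ref{lem1} applied to $l\Delta_i$ gives a non-zero member of $W_l$ with multiplicity at least $l/m-n$ at every point of $V_i$. We take a limit in the projective space of lines in $W_l$. By the semicontinuity of multiplicity, we get a non-zero member of $W_l$ with multiplicity at least $l/m-n$ along $V'$. It is the restriction of a section of $L_l$, and $\frac1lL_l\to D$. Therefore $V'$ is heavy. This contradicts the choice of $V$.

\smallskip
\noindent\textbf{Step 2.} We derive an inequality of intersection numbers. Let $\mu\colon\widetilde X\to X$ be a resolution of $|L_m|$ defined over $\Bbbk$, and let $M$ be the mobile part of $\mu^*|L_m|$. It is free and big. Since $x$ is $\Bbbk$-generic, $\mu$ is an isomorphism over $x$ and the fixed part does not pass through $x$. The strict transform $\widetilde F$ of $F$ is the fiber over $z$. We regard $U$ as a subspace of $H^0(\widetilde F,M)$. The strict transform $\widetilde V$ of $V$ is a component of its base locus.

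Put $\Sigma_0=\widetilde F$. For $1\leq j\leq d-e$, intersect the cycle $\Sigma_{j-1}$ with a general member of $U$, and let $\Sigma_j$ be the part of the intersection cycle formed by the components containing $\widetilde V$. This intersection is proper, because each component of $\Sigma_{j-1}$ strictly contains $\widetilde V$ and so is not in the base locus. Since $M$ is nef, we have
$$M^{d-j}\cdot\Sigma_j\leq M^{d-j+1}\cdot\Sigma_{j-1},\qquad
\mult_{\widetilde V}\Sigma_j\geq\frac{m\delta}{2}\mult_{\widetilde V}\Sigma_{j-1}.$$
The cycle $\Sigma_{d-e}$ is a multiple of $\widetilde V$. Hence $M^d\cdot\widetilde F\geq(m\delta/2)^{d-e}M^e\cdot\widetilde V$. The nef and big divisor $P=\frac1mM+\mu^*f^*H$ therefore satisfies
\begin{equation}\label{bezout}
P^n\geq\big(\tfrac1mM\big)^d\cdot\widetilde F\geq(\delta/2)^{d-e}\,P^e\cdot\widetilde V.
\end{equation}

\smallskip
\noindent\textbf{Step 3.} We put $V$ into a family which does not depend on $m$. Let $T$ be the smallest closed subvariety of the Hilbert scheme of $X$ which is defined over $\Bbbk$ and contains $[V]$. Then $[V]$ is a $\Bbbk$-generic point of $T$. The universal family over $T$ is irreducible. Its image in $X$ is defined over $\Bbbk$ and contains $x$, so it is all of $X$.

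Put $b=n-e$, and let $Y\subset T$ be a very general complete intersection of dimension $b$. The members passing through a given point of $X$ form a closed subset of $T$ of dimension at least $\dim T-b$, and this subset meets $Y$. So the family over $Y$ still covers $X$. By resolving its total space, we obtain a smooth projective variety $X'$ with surjective morphisms
$$p\colon X'\to X,\qquad g\colon X'\to Y,$$
where $p$ is generically finite.

Let $X'_m\to X'$ be a smooth birational model on which $p$ lifts to $\widetilde X$, and let $P'$ be the pull-back of $P$ to $X'_m$. A very general point of $Y$ is a $\Bbbk$-generic point of $T$, and so it is conjugate to $[V]$. As $P$ is defined over $\Bbbk$, the degree of $(P')^e$ on a general fiber of $X'_m\to Y$ equals $P^e\cdot\widetilde V$. Let $G$ be the pull-back of a fixed very ample divisor on $Y$. Then \eqref{bezout} gives
\begin{equation}\label{fiber}
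(P')^e\cdot G^b\leq c_1(P')^n.
\end{equation}
Here and below, the constants $c_i>0$ do not depend on $m$.

\smallskip
\noindent\textbf{Step 4.} We claim that
\begin{equation}\label{chain}
(P')^{n-j}\cdot G^j\leq c_2\,(P')^{n-j-1}\cdot G^{j+1}\qquad(1\leq j<b).
\end{equation}
Let $T_j\subset X'_m$ be the intersection of $j$ general members of $|G|$. It is irreducible because $j<b$. Suppose that $t>0$ and
$$(P')^{n-j}\cdot G^j>(n-j)\,t\,(P')^{n-j-1}\cdot G^{j+1}.$$
By \ref{siu}, the divisor $P'-tG$ is big on $T_j$. We intersect it with powers of a fixed very ample divisor $A'$ of $X'$, and get
\begin{align*}
t\leq t\,G^{j+1}\cdot(A')^{n-j-1}&\leq P'\cdot G^j\cdot(A')^{n-j-1}\\
&\leq p^*\big(\tfrac1mL_m+f^*H\big)\cdot G^j\cdot(A')^{n-j-1}.
\end{align*}
The last number is bounded independently of $m$. This proves \eqref{chain}.

By \eqref{fiber} and \eqref{chain}, we have $(P')^{n-1}\cdot G\leq c_3(P')^n$. Fix $t>0$ with $ntc_3<1$. By \ref{siu} again, $P'-tG$ is big. Hence $p^*(\frac1mL_m+f^*H)-tG$ is big on $X'$. We let $m\to\infty$ and use \eqref{base}. It follows that $(1+c_0)p^*D-tG$ is pseudo-effective. Therefore $\mathbb C(Y)\subset K(p^*D)$. By Lemma \ref{cover}, the field $K(p^*D)$ has transcendence degree $k$. But $\dim Y=n-e>n-d=k$. This contradiction proves the lemma.
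\end{proof}

\begin{proof}[Proof of Lemma \ref{lem3}]
We trivialize $\mathcal O_X(L)$ locally and regard the $s_i$ as functions. For $l\geq 0$, let $\mathcal V_l\subset\mathcal O_X^{\oplus N}$ be the sheaf of tuples $(a_i)$ such that
$$\sum_ia_i\,\xi_1\cdots\xi_h(s_i)=0$$
for all $h<l$ and all local sections $\xi_1,\dots,\xi_h$ of $\mathcal T$. Thus $\mathcal V_0=\mathcal O_X^{\oplus N}$. By the Leibniz rule, $\mathcal V_l$ does not depend on the trivialization. For the same reason, if $(a_i)\in\mathcal V_l$, then the above expression with $h=l$ is $\mathcal O_X$-multilinear in $\xi_1,\dots,\xi_l$ and transforms as a section of $L$. We obtain injections
$$\mathcal V_l/\mathcal V_{l+1}\hookrightarrow(\mathcal T^{\otimes l})^\vee\otimes\mathcal O_X(L).$$
Write the saturation of the image as $\mathcal G_l\otimes\mathcal O_X(L)$, and put $r_l=\rank\mathcal G_l$.

Since $x$ is $\Bbbk$-generic, the $s_i|_F$ are linearly independent, and the fiber of $\mathcal V_l$ at $x$ is the space of members of $W_F$ with multiplicity at least $l$ at $x$. So $\mathcal V_l=0$ for $l\gg 0$, and
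$$\sum_lr_l=N,\qquad\sum_ll\,r_l=w(x).$$
All these sheaves are torsion-free, hence locally free in codimension one. Taking determinants, we get a non-zero section
$$\omega\in H^0\Big(X,\ \mathcal O_X(NL)\otimes\bigotimes_l\det\mathcal G_l\Big).$$

We claim that $\ord_{E_j}\omega\geq w(E_j)$. We work over the local ring $R$ of $X$ at the generic point of $E_j$. As $\mathcal G_l$ is saturated, there are $r_l$ elements of $\mathcal T^{\otimes l}$ over $R$ which restrict to a basis of $\mathcal G_l^\vee$. We write each of them as a sum of pure tensors, and replace $\xi_1\otimes\dots\otimes\xi_l$ by the operator $\xi_1\cdots\xi_l$. Doing this for all $l$, we get $N$ differential operators $\partial_1,\dots,\partial_N$. In a basis of $R^{\oplus N}$ adapted to the flag $\mathcal V_\bullet$, the matrix $(\partial_hs_i)$ is block triangular, and its diagonal blocks represent the above injections. Hence
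$$\omega=(\text{unit})\cdot\det(\partial_hs_i).$$

Since $E_j$ dominates $Z$, the field $\mathbb C(Z)$ is contained in $R$. The operators $\partial_h$ are $\mathbb C(Z)$-linear. So the determinant changes only by a unit if we replace $s_1,\dots,s_N$ by a basis of $W$ adapted to the filtration by $\ord_{E_j}$. The orders of the members of this basis add up to $w(E_j)$. The operators $\partial_h$ do not lower $\ord_{E_j}$, because $\mathcal T$ preserves the ideal of $E_j$. This proves the claim.

Therefore $NL+\sum_lc_1(\mathcal G_l)-\sum_jw(E_j)E_j$ is linearly equivalent to an effective divisor. We add the pseudo-effective classes $l\,r_l\Gamma-c_1(\mathcal G_l)$ and obtain the first assertion.

Finally, $(\mathcal T^{\otimes l})^\vee$ embeds in a direct sum of copies of $\mathcal O_X(lB)$. So $\det\mathcal G$ has a non-zero map to $\mathcal O_X(l\rank(\mathcal G)B)$ for every subsheaf $\mathcal G$, and $\Gamma=B$ is allowed.
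\end{proof}

\begin{proof}[Proof of Lemma \ref{lem4}]
We first show that every non-zero $s\in H^0(X,L_m)$ satisfies
\begin{equation}\label{normal}
\mult_xs\leq\mult_Fs+m\,\rho(\tfrac1mL_m).
\end{equation}
From a basis of $H^0(X,L_m)$ defined over $\Bbbk$, choose a maximal subset $s_1,\dots,s_N$ which is linearly independent over $\Bbbk(Z)$. Since $z$ is $\Bbbk$-generic, the $s_i|_F$ are linearly independent, and $s=\sum c_is_i$ with $c_i\in\mathcal O_{Z,z}$. Put $a=\min_i\ord_zc_i$.

Take local coordinates $(u,y)$ at $x$ such that $u$ is a system of coordinates of $Z$ at $z$. The part of $s$ of lowest degree in $u$ is $\sum_{|\alpha|=a}u^\alpha g_\alpha(y)$, where the $g_\alpha$ belong to $W_m$ and are not all zero. Thus $\mult_Fs=a$, and $\mult_xs\leq a+\mult_xg_\alpha$ whenever $g_\alpha\neq 0$. This gives \eqref{normal}.

Choose a point of $F$ at which the Lelong number of $\Theta$ is $\nu(\Theta,F)$. By \ref{currents}, there is a global section $s$ of $\mathcal O_X(L_m)\otimes\mathcal J(m\Theta)$ whose multiplicity at this point is at most $m\nu(\Theta,F)$. We also have $\mult_xs\geq m\nu(\Theta,x)-n$. By \eqref{normal},
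$$\nu(\Theta,x)\leq\nu(\Theta,F)+\frac nm+\rho(\tfrac1mL_m).$$
We let $m\to\infty$ and apply Lemma \ref{lem2}. The opposite inequality holds because $x\in F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem5}]
Let $L=\frac1iL_i$ for some $i$, and let $\eta>0$ be a rational number. Since $L-D$ is ample, each $L-t_jE_j$ is big. Choose $m$ such that $mL$ and $m\eta$ are integral, $|mL|$ defines a birational map, and for each $j$ there is a non-zero $\sigma_j\in H^0(X,mL)$ with $\ord_{E_j}\sigma_j\geq mt_j$.

Let $W(a,b)$ be the $\mathbb C(Z)$-span of the products of $a$ sections of $mL$ and $b$ sections of $B$, and let $h(a,b)$ be its dimension. It has a basis consisting of global sections defined over $\Bbbk$. On a resolution of $|mL|$ defined over $\Bbbk$, let $Q$ be the restriction of $\frac1m$ times the mobile part to the fiber over $z$. All intersection numbers below are computed on this fiber.

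The function $h$ is the Hilbert function of a birational image of the generic fiber in a product of two projective spaces. Hence
$$h(a,b)=\frac{1}{d!}(amQ+bB)^d+O\big((a+b)^{d-1}\big)\qquad(a,b\gg 0).$$
As $|mL|$ is birational, we also have $h(a,0)=\frac1{d!}(am)^dQ^d+O(a^{d-1})$. A non-zero restriction to $F$ of a section of $amL$ has multiplicity at most $am\rho(L)$ at $x$. By counting jets at $x$, we get
\begin{equation}\label{volume}
Q^d\leq\rho(L)^d.
\end{equation}

We apply Lemma \ref{lem3} to $W=W(q,qm\eta)$, a space of sections of $qm(L+\eta B)$, with $\Gamma=B$ and $N=h(q,qm\eta)$. By the definition of $\rho$,
$$w(x)\leq qmN\rho(L+\eta B).$$
The subspace $\sigma_j^{q-a}W(a,qm\eta)$ of $W$ vanishes to order at least $(q-a)mt_j$ along $E_j$. Hence
$$w(E_j)\geq mt_j\sum_{a=0}^{q-1}h(a,qm\eta),$$
and therefore
$$\liminf_{q\to\infty}\frac{w(E_j)}{qmN}\geq t_j\int_0^1\frac{(uQ+\eta B)^d}{(Q+\eta B)^d}\,du.$$
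The numerator is a polynomial in $u$ with non-negative coefficients, and $\int_0^1u^l\,du\geq 1/d$ for $l\leq d-1$. We discard the term $u^dQ^d$ and use \eqref{volume} and $(Q+\eta B)^d\geq\eta^d$. The integral is then at least $\frac1d(1-\rho(L)^d/\eta^d)$.

We divide the conclusion of Lemma \ref{lem3} by $qmN$ and let $q\to\infty$. It follows that
$$L+\eta B+\rho(L+\eta B)B-\frac1d\Big(1-\frac{\rho(L)^d}{\eta^d}\Big)\sum_jt_jE_j$$
is pseudo-effective. Now let $i\to\infty$. By Lemma \ref{lem2} we have $\rho(L)\to 0$, so we can choose $\eta=\eta_i\to 0$ with $\rho(L)/\eta\to 0$. Lemma \ref{lem2} also gives $\rho(L+\eta B)\to 0$. In the limit, $D-\frac1d\sum t_jE_j$ is pseudo-effective.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be the map defined by $K(D)$ as in \ref{setting}. Property \ref{A} is \eqref{base}. If $d=0$, then Properties \ref{B} and \ref{C} are trivial. If $d\geq 1$, then Property \ref{B} is Lemma \ref{lem4}. For Property \ref{C}, take a smooth model which dominates $X'$ and resolves $f$. The strict transforms of the $E_j$ satisfy the hypothesis of Lemma \ref{lem5} on this model, and we push the conclusion forward to $X'$.

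If $M$ is an effective $\mathbb Q$-divisor and $D-M$ is pseudo-effective, then the ratios of sections of multiples of $M$ lie in $K(D)$. So $\kappa(X,M)\leq\dim Z$. Equality holds for a small rational multiple of $\sum(\phi_j)_\infty$.

Finally, let $f'\colon X\dashrightarrow Z'$ have Properties \ref{A} and \ref{B}. Property \ref{A} gives $\mathbb C(Z')\subset K(D)$. Let $\phi\in K(D)$ be non-constant, and choose a current $\Theta_0$ in $D-\varepsilon(\phi)_\infty$ for some $\varepsilon>0$. For very general $x$, the current $\Theta_0+\varepsilon[\phi=\phi(x)]$ lies in $D$. If $\phi$ were not constant on the fiber of $f'$ through $x$, its Lelong number at $x$ would exceed its generic Lelong number along that fiber. This is excluded by Property \ref{B}. Hence $\phi\in\mathbb C(Z')$, and $\mathbb C(Z')=K(D)$.
\end{proof}

We turn to the corollaries.

\begin{proof}[Proof of Corollaries \ref{cor1}, \ref{cor2}, and \ref{cor3}]
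Corollary \ref{cor1} is vacuous for $d=0$, so let $d\geq 1$. For a divisorial valuation $v$ which is trivial on $\mathbb C(Z)$, let $\tau(v)$ be the maximum of $v(\Theta')$ over the currents $\Theta'$ in $D$. By \ref{currents} and Property \ref{C}, any finitely many of the closed sets $\{\Theta\,|\,v(\Theta)\geq\tau(v)/d\}$ have a common element. By compactness they all have one. This proves Corollary \ref{cor1}.

The divisor $D$ dominates a pencil if and only if $K(D)\neq\mathbb C$. If it does not, then $d=n$, and Corollary \ref{cor1} with $v=\ord_y$ gives (2) of Corollary \ref{cor2}. If it does, then every point of $X$ lies on a member of the pencil, so some current in $D$ has a positive Lelong number there. This excludes (2), since a single current has Lelong number zero outside a countable union of proper subvarieties. Corollary \ref{cor2} follows.

In Corollary \ref{cor3}, suppose that $D$ dominates no pencil. We apply Property \ref{C} to all components of the $n+1$ divisors, with their coefficients as the $t_j$. Then $D-\frac{n+1}{n}D$ is pseudo-effective. This is impossible, as $D$ is the class of a non-zero effective divisor.
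\end{proof}

\begin{proof}[Proof of Theorem \ref{lc}]
By raising the coefficients of $\Delta$ slightly and passing to the limit, we may assume that $\Delta$ is a $\mathbb Q$-divisor. Put $E=\sum E_j$. We use Lemma \ref{lem3} with $Z$ a point, so that $\mathcal T^\vee=\Omega^1_X(\log E)$.

Let $\alpha$ be a movable curve class. Since $K_X+\Delta$ is pseudo-effective, every torsion-free quotient of the orbifold cotangent bundle of $(X,\Delta)$, on an adapted cover, has non-negative degree against the pull-back of $\alpha$ (see \cite[Theorem 1.3]{cp}). This bundle contains the pull-back of $\Omega^1_X(\log E)$, and its first Chern class is the pull-back of $K_X+\Delta$. Therefore
$$\mu^{\max}_\alpha(\Omega^1_X(\log E))\leq(K_X+\Delta)\cdot\alpha.$$
The maximal slope $\mu^{\max}_\alpha$ is additive for tensor products by \cite[Theorem 4.2]{gkp}. So every subsheaf $\mathcal G\subset\Omega^1_X(\log E)^{\otimes l}$ satisfies
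$$c_1(\mathcal G)\cdot\alpha\leq l\rank(\mathcal G)\,(K_X+\Delta)\cdot\alpha.$$
The pseudo-effective cone is dual to the cone of movable curves by \cite{bdpp}. Hence we may take $\Gamma=K_X+\Delta$ in Lemma \ref{lem3}. We apply that lemma to a basis of $H^0(X,qL)$, divide by $q\cdot h^0(X,qL)$, and let $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor4}]
Suppose that $K_X+E$ is not big, and let $A$ be an ample divisor. There is $t\geq 0$ such that $K_X+E+tA$ is pseudo-effective but not big. Take a general member $A_l\in|lA|$ with $l\gg 0$, and put $\Delta=E+\frac tlA_l$. By Theorem \ref{lc}, $s(L)(K_X+\Delta)$ is the sum of a pseudo-effective divisor and the big divisor $\sum S_L(E_j)E_j-L$. So $K_X+\Delta$ is big, which is a contradiction.
\end{proof}

\begin{rem}
The divisor in Theorem \ref{lc} can be numerically trivial. This happens when $\Delta$ is the sum of the coordinate hyperplanes of $\mathbb P^n$ and $L$ is a hyperplane, since then $S_L(E_j)=1/(n+1)$. The same example shows that ``big'' cannot be weakened to ``pseudo-effective'' in the hypothesis of Corollary \ref{cor4}.
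\end{rem}

\section{Appendix}

We show that Theorem \ref{main} is sharp, and we identify the fibration for log canonical divisors.

\begin{ex}\label{sharp}
Let $C$ be an elliptic curve and $n\geq 2$. Choose line bundles $N_1,\dots,N_n$ of degree zero which are linearly independent over $\mathbb Z$ in $\operatorname{Pic}^0(C)$. Let
$$p\colon X=\mathbb P_C(N_1\oplus\dots\oplus N_n)\to C,$$
and let $D$ be the tautological divisor. It is nef, and $D^n=0$.

Let $G\in|aD+p^*N|$ be an effective divisor such that $cD-G$ is pseudo-effective for some $c>0$. Then $\deg N=G\cdot D^{n-1}=0$. The line bundle summands of $\operatorname{Sym}^a(\bigoplus N_j)\otimes N$ have degree zero and are pairwise non-isomorphic, so $h^0(X,\mathcal O_X(G))\leq 1$. Hence $K(D)=\mathbb C$ and $d=n$.

The $n$ relative coordinate hyperplanes $E_j$ are all numerically equivalent to $D$. Thus each $D-E_j$ is pseudo-effective, while $D-t\sum E_j$ is pseudo-effective only for $t\leq 1/n$. So the constants in Property \ref{C} and Corollary \ref{cor1}, and the number $n+1$ in Corollary \ref{cor3}, are optimal.
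\end{ex}

\begin{rem}\label{adjoint}
Let $(X,\Delta)$ be a projective log smooth pair with a boundary $\mathbb Q$-divisor $\Delta$, and assume that it has a good minimal model $(Y,\Delta_Y)$. Put $D=K_X+\Delta$, and let
$$h\colon Y\to Z_0=\Proj R(X,\Delta)$$
be the morphism given by the log canonical ring. Then $K(D)=\mathbb C(Z_0)$.

Indeed, on a common resolution with morphisms $p$ to $X$ and $q$ to $Y$, we have $p^*D\sim_{\mathbb Q}q^*h^*H+N$, where $H$ is ample and $N$ is effective and $q$-exceptional. This gives $\mathbb C(Z_0)\subset K(D)$.

For the converse, we may assume that $h$ is not birational. A general complete intersection curve in a general fiber of $h$ lies in the locus over which $q$ is an isomorphism. These curves form a covering family on which $p^*D$ has degree zero. So the polar divisor of any $\phi\in K(D)$ also has degree zero on them, and $\phi$ is constant on them. Hence $\phi$ is constant on the general fibers of $h$, and $\phi\in\mathbb C(Z_0)$.
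\end{rem}

\end{document}
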